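\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\spe}{sp}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\Sm}{\mathbf{Sm}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathscr O}
\newcommand{\eps}{\varepsilon}

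\title{The intersection $E_\infty$-algebra of a smooth scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of F.~Ivorra lifts the intersection product of a smooth scheme over a field to an $A_\infty$-algebra structure on Rost's cycle complex. We show that this complex is an $E_\infty$-algebra over $\Z$, in a canonical way which respects supports and is coherently functorial for all morphisms. For Milnor K-theory the result extends to smooth schemes over an excellent Dedekind base. We also determine how far the structure can be made strict: among the $A_\infty$-structures which respect supports and extend the product of the function field, there is one with $m_n=0$ ($n\geqslant3$) if and only if $K^M_{n-2}$ vanishes at every point of codimension two.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Two cycles on a smooth variety $X$ are intersected by forming their external product, specializing it to the normal bundle of the diagonal and inverting the pullback to this bundle \cite{Fu}. M.~Rost \cite{Ro} carried out these three steps on the \emph{cycle complex}
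$$C^p(X,M,n)=\bigoplus_{x\in X^{(p)}}M_{n-p}(\kappa(x))$$
of any cycle module $M$ with a ring structure. The last step then requires a choice, and the resulting product is associative only up to homotopy. The main theorem of F.~Ivorra's paper \cite{Iv} completes it to an \emph{$A_\infty$-algebra structure} $(m_n)_{n\geqslant 1}$ on $C^*(X,M)$, by means of higher deformation spaces and homological perturbation.

That theorem does not address commutativity, the dependence on choices, or pullbacks along arbitrary morphisms. More is known if the complex may be replaced by a quasi-isomorphic one. It computes the cohomology of a sheaf of graded commutative rings, so it has an $E_\infty$-model by \cite{HS}. For K-theory, S.~Gorchinskiy \cite{Go} gives an adelic model which is a contravariant DG ring. More recently F.~D\'eglise, N.~Feld and F.~Jin \cite{DFJ} have made the Gysin pullbacks of Rost--Schmid complexes homotopy coherent in the derived $\infty$-category. However the groups $M_j(\kappa(x))$ are far from projective, so such structures cannot formally be transferred to the cycle complex along a quasi-isomorphism, still less with control of supports.

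Here we work on the cycle complex itself, over a base $S$ of one of the following kinds:
\begin{itemize}
\item[\textbf{(F)}] $S$ is the spectrum of any field and $M$ is a cycle module with a ring structure;
\item[\textbf{(D)}] $S$ is an excellent integral regular separated scheme of dimension one, and $M=K^M_*$.
\end{itemize}

\begin{theoA}
Let $X$ be a smooth $S$-scheme.
\begin{enumerate}
\item A DG operad $\cI_X$ acts on $C^*(X,M)$, and there is a surjective quasi-isomorphism from $\cI_X$ to the operad $\Com$ of commutative rings. Thus $C^*(X,M)$ is an $E_\infty$-algebra over $\Z$. This structure lifts the intersection product, and the support of each higher product lies in the intersection of the supports of its arguments.
\item These $E_\infty$-algebras form a homotopy coherent presheaf for all morphisms of smooth $S$-schemes.
\item The cycle complex of any $X$-scheme, smooth or not, is an $E_\infty$-module over $C^*(X,M)$. Proper pushforwards and flat pullbacks over $X$ are strict morphisms of modules.
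\end{enumerate}
\end{theoA}

The definition of $\cI_X$ involves no choice in case (F), and only uniformizers on $S$ in case (D). Particular higher products are obtained by choosing elements of $\cI_X$, and this choice is unique up to coherent homotopy (corollary \ref{CorMain}).

One may then ask whether the higher products are needed. The introduction of \cite{Go} observes that a strict product on the Gersten complex would intersect cycles without passing to rational equivalence. Our second result gives the exact obstruction in every arity. Call an $A_\infty$-structure \emph{local} if it respects supports as in theorem A and extends the product of the function field.

\begin{theoB}
Let $X$ be a connected smooth $S$-scheme and $n\geqslant 3$. The following are equivalent:
\begin{enumerate}
\item some local $A_\infty$-structure on $C^*(X,K^M_*)$ has $m_n=0$;
\item some local $A_\infty$-structure on $C^*(X,K^M_*)$ has $m_l=0$ for all $l\geqslant n$;
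\item $K^M_{n-2}(\kappa(x))=0$ for every point $x$ of codimension two in $X$.
\end{enumerate}
\end{theoB}

So a local DG ring structure exists exactly when $\dim X\leqslant 1$, and on a complex variety of dimension at least two no $m_n$ can vanish.

To prove theorem A we do not construct higher products one at a time. We consider the complex of \emph{all} multilinear operations which are defined on schemes over $X$ and commute with the basic maps. This is a chain level form of the bivariant classes of Fulton and MacPherson \cite[Chapter 17]{Fu}, and it plays the role which the Eilenberg--Zilber operad has in \cite{HS}. Section one collects the geometry, which comes from \cite{Ro} and involves only the ordinary deformation of the diagonal. In section two we show that an operation is determined, up to a contractible complex, by its values on constant families. The model for this is the duality \cite[Proposition 17.4.2]{Fu}. The problem is thereby reduced to external products over $S$, which are treated in section three. Theorem A is proved in section four and theorem B in section five. Regular schemes which are not smooth over such a base are not covered.

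\subsubsection*{Conventions}
Schemes are separated and of finite type over $S$, and products without a subscript are taken over $S$. Flat and smooth morphisms have constant relative dimension. For smooth $X$ we write $p_X:X\to S$ for the structural morphism and $\dim_SX$ for its relative dimension. Ring structures on cycle modules are associative and graded commutative, as in \cite{Ro}. We take them unital; otherwise omit arity zero throughout. Signs are fixed in the appendix.

\section{Cycle complexes and deformation of the diagonal}

We recall the constructions of \cite{Ro} that we need, keeping track of their compatibility with base change.

\subsection{The basic maps}

\subsubsection{}
For a point $x$ of a scheme $V$, lying over $s\in S$, put $\dim x=\mathrm{tr.deg}(\kappa(x)|\kappa(s))-\dim\cO_{S,s}$. Let
$$C(V)=\bigoplus_{x\in V}M_*(\kappa(x)).$$
An element $a\in M_j(\kappa(x))$ has \emph{degree} $|a|=j$ and \emph{weight} $j-\dim x$. The residue maps define a differential $d$ of degree $-1$ and weight $0$. For smooth $X$, the group $C^p(X,M,n)$ is the part of $C(X)$ of degree $n-p$ and weight $n-\dim_SX$. The \emph{support} of a chain is the closure of the set of points where it has a nonzero component.

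Every morphism $f$ has a pushforward $f_*$, given by corestriction at the points where the residue extension is finite and by zero elsewhere. A flat morphism $g$ has a pullback $g^*$. A unit $u$ on $V$ acts by left multiplication $\{u\}$, of degree $1$. We use the following facts:
\begin{itemize}
\item[\textbf{B1:}] Pushforwards and flat pullbacks are functorial, and $g^*f_*=f'_*g'^*$ in a cartesian square. Moreover $g^*\{u\}=\{g^*u\}g^*$, $f_*\{f^*u\}=\{u\}f_*$ and $\{u\}\{v\}=-\{v\}\{u\}$.
\item[\textbf{B2:}] Proper pushforwards, flat pullbacks and the maps $\{u\}$ are closed.
\end{itemize}
In case (F) see \cite[\S4]{Ro}. For Milnor K-theory of excellent schemes the complex is due to Kato \cite{Ka}, and these properties are in \cite[\S49]{EKM}; see also \cite[\S2.1]{Lu}.

\subsubsection{}
The maps in \textbf{B2} are called \emph{elementary}. An elementary map $e:C(V)\to C(V')$ between $B$-schemes is \emph{over $B$} if it comes from a $B$-morphism or from an arbitrary unit on $V=V'$. It then has a base change $e_E:C(E\times_BV)\to C(E\times_BV')$ for every $B$-scheme $E$.

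Let $E,E'$ be $B$-schemes. A \emph{$B$-map} from $E$ to $E'$ is a family of maps
$$w:C(E\times_BV)\to C(E'\times_BV),$$
indexed by the $B$-schemes $V$ and of fixed degree and weight, such that $w\,e_E=(-1)^{|w||e|}e_{E'}\,w$ for every elementary map $e$ over $B$. By \textbf{B1} and \textbf{B2}, the following are $B$-maps: the differential, the pushforward along any $B$-morphism, the pullback along a flat $B$-morphism, and multiplication by a unit on $E$.

Let $i:F\to E$ be a closed immersion with open complement $j:U\to E$. As graded groups $C(E)=C(U)\oplus C(F)$. The projection $i^\flat$ onto $C(F)$ is a $B$-map, because $i_*$ is injective and $i_*i^\flat=\one-j_*j^*$. Hence so is the \emph{boundary map} $\partial=i^\flat dj_*$. Taking $B=E$, we see that $\partial$ commutes with flat pullbacks and anticommutes with units on $E$. It satisfies
$$\delta(j_*)=i_*\partial,$$
and is therefore closed.

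Let $\lambda:C(V)\to C(V\times\Gm)$ be the pullback followed by $\{t\}$, where $t$ is the coordinate. It is closed of degree $1$ and weight $0$. For the boundary at $t=0$, the definition of the residue gives
\begin{equation}\label{EqUnit}
\partial\lambda=\one.
\end{equation}

\subsection{Homotopy invariance}

The next lemma and its formulas are Rost's \cite[\S9]{Ro}. We include the verification since we also use it in case (D).

\begin{lemm}\label{LemRetr}
Let $\pi:E\to B$ be a vector bundle of constant rank. There are $B$-maps $r$ from $E$ to $B$ and $H$ from $E$ to $E$, of degrees $0$ and $1$, such that
$$\delta r=0,\qquad r\pi^*=\one,\qquad H\pi^*=0,\qquad \delta H=\one-\pi^*r.$$
\end{lemm}

\begin{proof}
First let $E=\A^1_B$. Let $j:\Gm\to\A^1$ be the inclusion, and let $q_v,q_t$ be the two projections of $\{(v,t)\in\A^2: v\neq t\}$. Put
$$r=\partial_\infty\{-1/t\}j^*,\qquad H=q_{v*}\{v-t\}q_t^*.$$
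Then $r$ is closed, and $r\pi^*=\one$ by (\ref{EqUnit}). We have $H\pi^*=0$, because $q_v$ has infinite residue extensions at the points which occur. The map $q_v$ factors through $\A^1\times\PP^1$, where the complement of its source is the disjoint union of the diagonal $\Delta$ and of $t=\infty$. Hence
$$\delta H=\partial_\Delta\{v-t\}q_t^*+\partial_\infty\{v-t\}q_t^*.$$
The first term is $\one$ by (\ref{EqUnit}). In the second we may replace $v-t$ by $-t$, as their quotient is a unit equal to $1$ along $t=\infty$. This term is thus $-\pi^*r$.

Data $(r_1,H_1)$ for $\pi_1^*$ and $(r_2,H_2)$ for $\pi_2^*$ give the data $(r_1r_2,\,H_2+\pi_2^*H_1r_2)$ for $\pi_2^*\pi_1^*$. This settles trivial bundles.

In general, choose a nonempty open subset of $B$ on which $E$ is trivial. By noetherian induction we have data over this subset and over its complement. Let $(r_0,H_0)$ be their direct sum, and write $d=d_0+\partial$, where $\partial$ is the boundary map for this decomposition. Then $\pi^*$ commutes with $\partial$, we have $d_0\partial=-\partial d_0$, and composites containing $\partial$ twice vanish. Put $r=r_0-r_0\partial H_0$ and $H=H_0-H_0\partial H_0$. Clearly $r\pi^*=\one$ and $H\pi^*=0$. Finally
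\begin{align*}
dr-rd&=\partial r_0-r_0\partial+r_0\partial(\one-\pi^*r_0)=0,\\
dH+Hd&=\one-\pi^*r_0+\pi^*r_0\partial H_0+H_0\partial\pi^*r_0=\one-\pi^*r.\qedhere
\end{align*}
\end{proof}

\subsection{Deformation of the diagonal}\label{SecDef}

Let $X$ be smooth and let $D\to X\times X\times\A^1$ be the deformation of the diagonal to its normal bundle $\pi:T\to X$. Over $t\neq0$ it is $X\times X\times\Gm$, and over $t=0$ it is $T$. Both projections $D\to X\times\A^1$ restrict to $\pi$ on $T$, and both are smooth. Indeed the diagonal is a section of either projection $X\times X\to X$. It is therefore modelled \'etale locally on the zero section of $\A^m_X$, whose deformation space is $\A^m_X\times\A^1$.

For $X$-schemes $Z$ and $V$ put $D_{Z,V}=Z\times_XD\times_XV$. It decomposes as
$$Z\times V\times\Gm\xrightarrow{\ j\ }D_{Z,V}\xleftarrow{\ i\ }T_{Z,V},$$
where $\pi:T_{Z,V}\to Z\times_XV$ is the pullback of $T$. We obtain two $(X\times X)$-maps
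$$\theta=j_*\lambda:C(Z\times V)\to C(D_{Z,V}),\qquad J=\partial\lambda:C(Z\times V)\to C(T_{Z,V}).$$
The map $J$ is Rost's specialization. It is closed of degree $0$, and
\begin{equation}\label{EqTheta}
\delta\theta=i_*J.
\end{equation}
Write $p^*$ for the pullback along any base change of $p_X$. Then
\begin{equation}\label{EqJp}
Jp^*=\pi^*
\end{equation}
in two situations: for $Z=X$ and $p^*:C(V)\to C(X\times V)$, and for $V=X\times W$ and $p^*:C(Z\times W)\to C(Z\times X\times W)$. In the first, apply flat pullback along $D_{X,V}\to V\times\A^1$ to (\ref{EqUnit}). In the second, use $D_{Z,X\times W}\to Z\times W\times\A^1$.

We fix a retraction $r$ for $T$, as in lemma \ref{LemRetr}.

\section{Operations on cycle complexes}

\subsection{The complex of operations}

Let $f_i:Y\to X_i$, for $1\leqslant i\leqslant n$, be morphisms of smooth schemes. We allow $n=0$, in which case the datum is just $Y$.

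\begin{defi}
An \emph{operation} along $(f_1,\dots,f_n)$ is a family of maps
$$\phi:C(V_1)\otimes\dots\otimes C(V_n)\to C\bigl(Y\times_{X_1\times\dots\times X_n}(V_1\times\dots\times V_n)\bigr),$$
indexed by the $X_i$-schemes $V_i$, of a fixed degree $|\phi|$ and of weight $\sum_i\dim_SX_i-\dim_SY$, with the following property. For every $i$ and every elementary map $e:C(V_i)\to C(V_i')$ over $X_i$, with base change $e'$, one has
$$\phi\circ(\one^{\otimes i-1}\otimes e\otimes\one^{\otimes n-i})=(-1)^{|\phi||e|}\,e'\circ\phi.$$
\end{defi}

Since elementary maps are closed, operations form a complex $\Op(f_1,\dots,f_n)$ under $\delta$. An operation along $(g_l:X_i\to X_{il})_l$ takes values in cycle complexes of $X_i$-schemes, so it can be substituted in the $i$-th variable of $\phi$. The result is an operation along $(f_1,\dots,(g_lf_i)_l,\dots,f_n)$. Variables can also be permuted.

When all $f_i$ are $\id_X$ and all $V_i$ are $X$, we get a map $C(X)^{\otimes n}\to C(X)$. It commutes with restriction to open subsets in each variable, so that
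\begin{equation}\label{EqSupp}
\operatorname{supp}\phi(a_1,\dots,a_n)\subset\operatorname{supp}a_1\cap\dots\cap\operatorname{supp}a_n.
\end{equation}

\subsection{Restriction to constant families}

The pullback $p_X^*:C(W)\to C(X\times W)$ is a closed operation along $p_X$. The following theorem is the main step of the paper.

\begin{theo}\label{ThRes}
Let $\mathbf f=(f_1,\dots,f_{n-1})$ be as above and let $f:Y\to X$ be a further morphism to a smooth scheme. The map of complexes
$$\res:\Op(\mathbf f,f)\to\Op(\mathbf f,p_Y),\qquad\phi\mapsto\phi\circ(\one^{\otimes n-1}\otimes p_X^*),$$
is a split surjective homotopy equivalence.
\end{theo}

The section and the homotopy are provided by the next two lemmas. Given $V_1,\dots,V_{n-1}$, let $\mathbf C$ be the tensor product of their cycle complexes and put
$$Z=Y\times_{X_1\times\dots\times X_{n-1}}(V_1\times\dots\times V_{n-1}),$$
an $X$-scheme through $f$. Operations $\phi\in\Op(\mathbf f,f)$ and $\psi\in\Op(\mathbf f,p_Y)$ then consist of maps
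$$\phi:\mathbf C\otimes C(V)\to C(Z\times_XV),\qquad\psi:\mathbf C\otimes C(W)\to C(Z\times W),$$
where $V$ is an $X$-scheme and $W$ is any scheme.

\begin{lemm}
The formula $\sigma(\psi)=rJ\psi$, where $\psi$ is evaluated at $W=V$, defines a map of complexes $\sigma$ with $\res\circ\,\sigma=\one$.
\end{lemm}

\begin{proof}
The map $rJ:C(Z\times V)\to C(Z\times_XV)$ is closed, has degree $0$ and weight $\dim_SX$, and commutes with elementary maps over $X$ in $Z$ and in $V$. So $\sigma(\psi)$ is an operation and $\sigma$ commutes with $\delta$. As $\psi$ commutes with flat pullbacks, (\ref{EqJp}) gives
$$\res\sigma(\psi)=rJ\psi(\one\otimes p^*)=rJp^*\psi=r\pi^*\psi=\psi.\qedhere$$
\end{proof}

\begin{lemm}
The endomorphism $\sigma\circ\res$ of $\Op(\mathbf f,f)$ is homotopic to the identity.
\end{lemm}

\begin{proof}
We evaluate $\phi$ on the deformation space. The scheme $D_{X,V}=D\times_XV$ is formed with the second projection of $D$, and we regard it as an $X$-scheme through the \emph{first} one. Then $Z\times_XD_{X,V}=D_{Z,V}$. Put
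$$\vartheta=\theta p^*:C(V)\to C(D_{X,V}).$$
This map has degree $1$, and by (\ref{EqTheta}) and (\ref{EqJp}) it satisfies
$$\delta\vartheta=i_*\pi^*,\qquad j^*\vartheta=\lambda p^*.$$
The maps $i_*$, $j^*$, $\pi^*$ and the two factors of $\lambda$ are elementary over $X$. For $\pi^*$ this holds because the two projections of $D$ agree on $T$. So $\phi$ commutes with all of them. Define
$$G(\phi)=(-1)^{|\phi|}\phi\circ(\one\otimes\vartheta):\mathbf C\otimes C(V)\to C(D_{Z,V}).$$
The two formulas for $\vartheta$ become
\begin{equation}\label{EqG}
\delta(G(\phi))+G(\delta\phi)=i_*\pi^*\phi,\qquad j^*G(\phi)=\lambda\res(\phi).
\end{equation}
By the second one, $G(\phi)=\theta\res(\phi)+i_*h(\phi)$, where $h(\phi)=i^\flat G(\phi)$. Substitute this in the first one. Since
$$\delta(\theta\res\phi)=i_*J\res(\phi)-\theta\res(\delta\phi)$$
and $i_*$ is injective, we obtain
$$\pi^*\phi=J\res(\phi)+\delta(h(\phi))+h(\delta\phi).$$
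Applying $r$ gives
$$\phi-\sigma\res(\phi)=\delta(rh(\phi))+rh(\delta\phi).$$

It remains to check that $rh(\phi)$ is an operation. It has the weight of $\phi$, as the weights of $r$ and $\vartheta$ cancel. Let $e:C(V)\to C(V')$ be elementary over $X$. Up to the Koszul sign, $\vartheta$ intertwines $e$ with its base change $C(D_{X,V})\to C(D_{X,V'})$. This base change is elementary over $D$, hence over $X$ for the first projection, and so it commutes with $\phi$. Elementary maps in the other variables also commute with $\phi$. Finally $i^\flat$ and $r$ commute with elementary maps in both $Z$ and $V$.
\end{proof}

\section{External products}

Let $\Op_S(n)=\Op(\id_S,\dots,\id_S)$. An element of this operad is a family of maps $C(V_1)\otimes\dots\otimes C(V_n)\to C(V_1\times\dots\times V_n)$. The aim of this section is the following result.

\begin{prop}\label{PropBase}
There is a DG operad $\cP$ with a morphism $\cP\to\Op_S$ and a surjective quasi-isomorphism $\eps:\cP\to\Com$.
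\end{prop}

\subsection{Over a field}

For $a\in M_*(\kappa(x))$ and $b\in M_*(\kappa(y))$, the cross product $a\times b$ is concentrated at the generic points of $\Spec\kappa(x)\times\Spec\kappa(y)$. Its component there is the product of the restrictions of $a$ and $b$, multiplied by the length of the local ring. It is associative, unital and graded commutative because the product of $M$ is. It is closed and commutes with elementary maps in each variable \cite[\S14]{Ro}; for the sign in the chain rule see \cite[\S2.2.3]{Iv}. So in case (F) we take $\cP=\Com$.

\subsection{Over a Dedekind base}

In case (D) we have to glue the cross products of the fibres. Let $K$ be the function field of $S$. For each closed point $s$ fix a uniformizer $\varpi_s$. As graded groups
$$C(V)=C(V_K)\oplus\bigoplus_sC(V_s),$$
and $d$ is the sum of the differentials of the fibres and of the boundary maps $\partial_s:C(V_K)\to C(V_s)$. Put $\spe_s=\partial_s\{-\varpi_s\}$, a closed map of degree $0$, and $\rho=\{-1\}$.

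\begin{lemm}\label{LemKun}
Fix $s$ and drop it from $\partial_s$, $\spe_s$ and $\varpi_s$. For $a\in C(V_K)$ and $b\in C(W_K)$,
\begin{align}
\partial(a\times b)&=\partial a\times\spe b+(-1)^{|a|}\spe a\times\partial b+\rho\,\partial a\times\partial b,\label{EqKun}\\
\spe(a\times b)&=\spe a\times\spe b.\label{EqKunSp}
\end{align}
\end{lemm}

\begin{proof}
Formula (\ref{EqKunSp}) follows from (\ref{EqKun}) applied to $\{-\varpi\}a$, since $\spe(\{-\varpi\}a)=\rho\spe a$ and $2\rho=0$.

To prove (\ref{EqKun}) we may assume that $S$ is local. In this proof, dimensions and differentials are those of the fibres. Let $\Theta(a\otimes b)$ be the difference of the two sides. The map $\Theta$ is closed, and commutes with flat pullbacks and proper pushforwards in each variable.

Call $a$ \emph{generic} if $V$ is smooth and $a$ is concentrated at the generic points of $V_K$. If $a$ and $b$ are both generic, $\varpi$ is a uniformizer along the special fibres of $V$, $W$ and $V\times W$. Then (\ref{EqKun}) is the formula for the residue of a product in Milnor K-theory, which is rule \textbf{P3} of \cite{Ro}. It is therefore enough to prove the following claim, together with the one obtained by exchanging the variables, whose proof is the same: \emph{if $b$ is fixed and $\Theta(a\otimes b)=0$ for all generic $a$, then $\Theta(a\otimes b)=0$ for all $a$.}

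We may take $a$ and $b$ of pure dimensions $p$ and $q$. The closures of their supports have special fibres of dimensions at most $p$ and $q$. The chain $\Theta(a\otimes b)$ has dimension $p+q$, so it lies over points of dimensions exactly $p$ and $q$ of these fibres. We may thus replace $W$ by the closure of the support of $b$, remove the closure of the support of $db$, and assume $db=0$.

Suppose first that $a$ lies on a closed subscheme $Z\subset\A^c_B$ which is finite over $B$, where $B$ is smooth of relative dimension $p$. We use induction on $c$, for all $p$ at once. If $c=0$, then $a$ is generic. Let $c>0$. After removing from $B$ the image of the closure of the support of $da$, we have $da=0$. Apply the maps $r,H$ of lemma \ref{LemRetr} to the generic fibre of $\A^c_B\to\A^{c-1}_B$. As $Z$ is proper over $B$, its closure does not meet infinity. So $r(a)=0$ and $a=dH(a)$. The chain $H(a)$ has dimension $p+1$ and lies on $\A^1\times Z_0$, where $Z_0\subset\A^{c-1}_B$ is the image of $Z$. This is a closed subscheme of $\A^{c-1}_{B'}$ which is finite over $B'=\A^1_B$. By induction
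$$\Theta(a\otimes b)=-d\,\Theta(H(a)\otimes b)=0.$$

In general we may assume that $V$ is integral and that $a$ sits at its generic point. Let $z\in V_s$ have dimension $p$. After shrinking $V$, a lift of a transcendence basis of $\kappa(z)|\kappa(s)$ gives a morphism $V\to\A^p_S$ which is quasi-finite at $z$. By \cite[Tag 02LK]{St} there are an affine \'etale $B\to\A^p_S$ and an open subscheme $Z\subset V\times_{\A^p}B$, finite over $B$, with a point above $z$ whose residue field is $\kappa(z)$. Embed $Z$ in some $\A^c_B$. By the previous case, the pullback of $\Theta(a\otimes b)$ to $Z_s\times W_s$ is zero. Hence its components above $z$ are zero.
\end{proof}

\begin{proof}[Proof of proposition \ref{PropBase} in case (D)]
Let $\Lambda=\Z[\rho]/(2\rho)$, with $\rho$ of degree $1$ and weight $1$. Consider the complex of free $\Lambda$-modules
$$Q=\Lambda\oplus\Lambda\xi\oplus\Lambda\zeta,\qquad d\xi=\zeta,$$
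where $\xi$ and $\zeta$ have weight $1$ and degrees $1$ and $0$. The quotient $\overline Q=Q/\Lambda\zeta$ is a graded commutative algebra for $\xi^2=\rho\xi$. This is the device of Serre used in \cite[\S2]{Mi} to construct residues.

Let $\cP(n)$ be the complex of $\Lambda$-linear maps $\nu:Q^{\otimes_\Lambda n}\to Q$ of weight zero whose composite with $Q\to\overline Q$ is an integer multiple $\eps(\nu)$ of the product map $Q^{\otimes_\Lambda n}\to\overline Q$. This is a suboperad of the endomorphism operad of $Q$, and $\eps$ is a morphism to $\Com$. It is surjective since $Q$ is free. Its kernel is the weight zero part of $\mathrm{Hom}_\Lambda(Q^{\otimes_\Lambda n},\Lambda\zeta)$. The inclusion $\Lambda\to Q$ is a homotopy equivalence, so this kernel is homotopy equivalent to the weight zero part of $\Lambda\zeta$, which is zero.

To define the action, give $C(V_s)$ its weights relative to the field $\kappa(s)$, and put
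$$\Phi_s:C(V)\to Q\otimes_\Lambda C(V_s),\qquad\Phi_s(a)=1\otimes\spe_s(a_K)+\xi\otimes\partial_s(a_K)+\zeta\otimes a_s.$$
It preserves degree and weight and commutes with elementary maps. It is closed because $(da)_s=da_s+\partial_sa_K$. Lemma \ref{LemKun} says that its reduction modulo $\zeta$ is multiplicative for cross products.

An element $\nu\in\cP(n)$, tensored with the cross product over $\kappa(s)$, gives a map
$$\nu_s:\bigotimes_i\bigl(Q\otimes_\Lambda C(V_{i,s})\bigr)\to Q\otimes_\Lambda C\bigl((V_1\times\dots\times V_n)_s\bigr).$$
Define $\nu(a_1,\dots,a_n)$ to have generic component $\eps(\nu)\,a_{1,K}\times\dots\times a_{n,K}$, and component over $s$ equal to the coefficient of $\zeta$ in $\nu_s(\Phi_sa_1,\dots,\Phi_sa_n)$. For almost all $s$ each $\Phi_sa_i$ lies in $1\otimes C(V_{i,s})$. This coefficient is then zero, since $\nu(1\otimes\dots\otimes1)$ has weight zero. So we have defined a chain, and by lemma \ref{LemKun}
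$$\Phi_s\bigl(\nu(a_1,\dots,a_n)\bigr)=\nu_s(\Phi_sa_1,\dots,\Phi_sa_n).$$
A chain $a$ is determined by $a_K$ and the $\Phi_s(a)$. On each of these the action is compatible with differentials, elementary maps, compositions and permutations. Hence it defines a morphism $\cP\to\Op_S$.
\end{proof}

\begin{rema}\label{RemFulton}
In case (D) we denote by $\times$ a cycle of degree $0$ in $\cP(2)$ with augmentation $1$. It sends $\zeta\otimes1=d(\xi\otimes1)$ and $1\otimes\zeta$ to $\zeta$. For reasons of degree and weight it sends $1\otimes1$ to $1$ and $\zeta\otimes\zeta$ to $0$. So for integral $V$ and $W$, the cycle $[V]\times[W]$ is $[V\times W]$ if one of them is flat over $S$, and is zero otherwise. This is the external product of \cite[\S20.2]{Fu}.
\end{rema}

\section{The intersection operad and higher intersection products}

\subsection{The intersection operad}

We keep the operations which restrict to external products on constant families.

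\begin{defi}
For morphisms of smooth schemes $f_i:Y\to X_i$, let $\cI(f_1,\dots,f_n)$ be the complex of pairs $(\phi,\nu)\in\Op(f_1,\dots,f_n)\oplus\cP(n)$ such that
$$\phi\circ(p_{X_1}^*\otimes\dots\otimes p_{X_n}^*)=p_Y^*\circ\nu.$$
Put $\eps(\phi,\nu)=\eps(\nu)\in\Z$, and $\cI_X(n)=\cI(\id_X,\dots,\id_X)$.
\end{defi}

The condition is stable under composition and permutation. Summing over all families $(f_i)$ with given source and targets, we get a coloured DG operad $\cI$. Its colours are the smooth schemes, and it acts on the complexes $C(X)$. Let $\Sm$ be the coloured operad for which $\Sm(X_1,\dots,X_n;Y)$ is the free abelian group on the families $(f_i:Y\to X_i)$. An algebra over $\Sm$ is a presheaf of commutative DG rings on smooth schemes.

\begin{theo}\label{ThMain}
Each map $\eps:\cI(f_1,\dots,f_n)\to\Z$ is a surjective quasi-isomorphism. Hence so are the morphisms $\cI\to\Sm$ and $\cI_X\to\Com$.
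\end{theo}

\begin{proof}
Apply theorem \ref{ThRes} to each variable in turn. The restriction $\Op(f_1,\dots,f_n)\to\Op(p_Y,\dots,p_Y)$ is then surjective with acyclic kernel. The projection $\cI(f_1,\dots,f_n)\to\cP(n)$ is a base change of this map, so it is surjective with the same kernel. We conclude by proposition \ref{PropBase}.
\end{proof}

The classical maps are generators of these homology groups. By (\ref{EqJp}),
$$\mu_X=(rJ\circ\times,\ \times)\in\cI_X(2),\qquad I(f)=(\sigma(p_Y^*),\ \one)\in\cI(f)$$
are cycles of augmentation $1$, and so is $(f^*,\one)$ when $f$ is flat. In case (F), $\mu_X$ and $I(f)$ induce Rost's product and pullback. In case (D), $\mu_X$ induces the intersection product of \cite[\S20.2]{Fu} on Chow groups, by remark \ref{RemFulton}.

Let $X$ be connected, with function field $L$. For $a,b\in M_*(L)$ we have
\begin{equation}\label{EqGeneric}
\mu_X(a,b)=ab.
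\end{equation}
Indeed both sides sit at the generic point, so we may work over the generic point of $S$. The valuation defined by $T\subset D$ has uniformizer $t$ and is trivial on both copies of $L$, which embed in the same way in its residue field. Rules \textbf{P3}, \textbf{R3c} and \textbf{R3d} of \cite{Ro} then give $J(a\times b)=\pi^*(ab)$.

\subsection{Existence and uniqueness of higher products}

\subsubsection{}
An extension $\cR'\to\cR$ of coloured DG operads is \emph{cellular} if the graded operad $\cR$ is obtained from $\cR'$ by freely adjoining a well-ordered set of generators, the differential of each one involving only $\cR'$ and earlier generators. We call $\cR$ cellular if $\cR'$ can be taken to be spanned by the identities. The operads governing $A_\infty$-algebras, $A_\infty$-modules and their $A_\infty$-morphisms are cellular.

An operad concentrated in degree zero has a cellular resolution in nonnegative degrees, obtained by adjoining generators one degree at a time. For $\Com$, the component of arity $n$ of such a resolution is a free resolution of $\Z$ over the group ring of the symmetric group. So it is an $E_\infty$-operad. A \emph{homotopy coherent presheaf of $E_\infty$-algebras} is an algebra over a cellular resolution of $\Sm$. We recall the standard lifting argument.

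\begin{lemm}\label{LemLift}
Let $\mathcal A\to\mathcal B$ be a surjective quasi-isomorphism of DG operads with the same colours, $\cR'\to\cR$ a cellular extension and $\gamma:\cR\to\mathcal B$ a morphism. Every lift of $\gamma|_{\cR'}$ to $\mathcal A$ extends to a lift of $\gamma$.
\end{lemm}

\begin{proof}
Suppose the lift is defined on the generators preceding $g$, and let $z$ be the image of $dg$. Choose $\phi$ above $\gamma(g)$. Then $z-d\phi$ is a cycle in the kernel, so it equals $d\phi'$ for some $\phi'$ in the kernel. Send $g$ to $\phi+\phi'$.
\end{proof}

\begin{coro}\label{CorMain}
Every morphism from a cellular operad to $\Sm$ lifts to $\cI$, and every lift extends along cellular extensions over $\Sm$. In particular:
\begin{enumerate}
\item Each $C^*(X,M)$ is an $E_\infty$-algebra whose operations satisfy (\ref{EqSupp}), and these algebras form a homotopy coherent presheaf.
\item The product $\mu_X$ extends to an $A_\infty$-structure with $m_n\in\cI_X(n)$. Any two such structures, even for different retractions $r$, are related by an $A_\infty$-isomorphism with first component the identity and all components in $\cI_X$.
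\item For any $f:Y\to X$ and any such structures on $X$ and $Y$, the map $I(f)$ extends to an $A_\infty$-morphism with components in $\cI$. The same holds for $f^*$ if $f$ is flat.
\end{enumerate}
\end{coro}

\begin{proof}
Combine theorem \ref{ThMain} and lemma \ref{LemLift}. In (2) and (3), take for $\cR'$ the suboperad generated by the data already given.
\end{proof}

Applied to a cylinder on $\cR$, the extension property shows that two lifts are homotopic. Applied to higher cylinders, it shows that two homotopies are homotopic, and so on. In this sense the lift is unique up to a contractible choice. Parts (1) and (2) of theorem A are proved.

\subsubsection{}
In case (F) the structure has two further properties.

\begin{rema}
The condition defining $\cI$ is automatic in positive degree. Indeed, let $\psi\in\Op(p_X,\dots,p_X)$ have degree $l>0$, and evaluate it on chains concentrated at points $w_i$. The result is supported on $X\times\prod\overline{\{w_i\}}$ and its dimension exceeds that of this scheme by $l$, so it is zero. Hence the uniqueness in (2) applies to every family of operations which satisfies the $A_\infty$-relations and has $m_2=\mu_X$.
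\end{rema}

\begin{rema}
The complexes $C(U)$, for $U$ open in $X$, form a flasque resolution of the sheaf of unramified elements of $M$ \cite[\S6]{Ro}. On such elements the operations of positive degree vanish, as their values would have negative codimension. By theorem \ref{ThMain} and (\ref{EqGeneric}), a cycle of degree zero in $\cI_X$ acts on them as its augmentation times the product. So the inclusion of this sheaf of graded commutative rings into its Gersten resolution is a strict morphism of sheaves of $E_\infty$-algebras.
\end{rema}

\subsection{Projection formula}

\begin{prop}\label{PropProj}
Fix an $E_\infty$-structure, or an $A_\infty$-structure, on $C(X)$ given by a lift to $\cI_X$. The complexes $C(V)$, for all $X$-schemes $V$, are modules over it in such a way that every structure map $\phi$ satisfies
$$g_*\phi(a_1,\dots,a_{n-1},b)=\phi(a_1,\dots,a_{n-1},g_*b)$$
for every proper $X$-morphism $g$, and likewise for flat pullbacks.

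If $Y$ is smooth and $f:Y\to X$ is any morphism, the $A_\infty$-module $C(Y)$ is isomorphic, with first component the identity, to the one obtained by restriction along the $A_\infty$-morphism of corollary \ref{CorMain}. In particular, for every proper $f$ the map $f_*$ extends to an $A_\infty$-morphism of $C(X)$-modules.
\end{prop}

\begin{proof}
Let $\cI_X^\sharp(n)\subset\cI_X(n)$ consist of the pairs with
$$\phi\circ\bigl((p_X^*)^{\otimes n-1}\otimes\one\bigr)=\nu,$$
the last variable being an arbitrary $X$-scheme. By theorem \ref{ThRes}, applied to the first $n-1$ variables, $\eps:\cI_X^\sharp(n)\to\Z$ is a surjective quasi-isomorphism. These complexes are stable under substitution of $\cI_X$ in the first $n-1$ variables and of $\cI^\sharp_X$ in the last. So $(\cI_X,\cI_X^\sharp)$ is an operad with two colours, which resolves the operad of a commutative ring with a module. It acts on every pair $(C(X),C(V))$, compatibly with elementary maps in $V$. Lemma \ref{LemLift} gives the first assertion.

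Now restrict the last variable to $Y$-schemes. Since $\nu$ commutes with $p_Y^*$, this maps $\cI_X^\sharp(n)$ to $\cI(f,\dots,f,\id_Y)$. Both module structures on $C(Y)$ are therefore lifts to $\cI$ of the same morphism to $\Sm$, and corollary \ref{CorMain} provides the isomorphism. For the last assertion, use this isomorphism for $f$ and for $\id_X$.
\end{proof}

This completes the proof of theorem A.

\begin{rema}
Two statements of the arXiv version of \cite{Iv} should be read up to homotopy, and we have used neither. The first is the invertibility of pullback to a vector bundle on the colimit complex of its \S3.1: the zero section is not a pullback. The second is the strict formula $m_2(a,f_*b)=f_*m_2(f^*a,b)$ for all flat proper $f$, with one product on each scheme. For a line $\ell\subset\PP^2_{\mathbb C}$, it would make $m_2(\ell,\ell)$ a zero-cycle of degree one invariant under the stabilizer of $\ell$, and this group has no finite orbit. So the isomorphism in proposition \ref{PropProj} cannot be replaced by an equality.
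\end{rema}

\section{Vanishing and nonvanishing of higher intersection products}

In this section $M=K^M_*$, the scheme $X$ is smooth and connected with function field $L$, and $C^p\subset C(X)$ is the part of codimension $p$.

\begin{defi}
A \emph{local $A_\infty$-structure} on $C(X)$ is an $A_\infty$-structure with $m_1=d$ such that $m_n$ maps $C^{p_1}\otimes\dots\otimes C^{p_n}$ to $C^{p_1+\dots+p_n+2-n}$, each $m_n$ satisfies (\ref{EqSupp}), and $m_2$ restricts on $C^0=K^M_*(L)$ to the usual product.
\end{defi}

The $m_n$ are not assumed to come from operations. Local structures exist by corollary \ref{CorMain} and (\ref{EqGeneric}). For such a structure and a point $x$, the chains whose support does not contain $x$ form an ideal. So the quotient $A_x$, which is the cycle complex of $\Spec\cO_{X,x}$, is an $A_\infty$-algebra.

\subsection{Symbols as higher products of divisors}

\begin{prop}\label{PropSymb}
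Consider a local $A_\infty$-structure, a point $x$ of codimension two, an integer $n\geqslant2$ and elements $c_1,\dots,c_{n-2}\in\kappa(x)^\times$. There are divisors $\alpha_1,\dots,\alpha_n$ on $X$ such that the component of $m_n(\alpha_1,\dots,\alpha_n)$ at $x$ is $\pm\{c_1,\dots,c_{n-2}\}$.
\end{prop}

\begin{proof}
We first determine some values of $m_2$. Let $y$ have codimension one, let $f\in\cO_{X,y}^\times$ and let $\alpha\in K^M_*(\kappa(y))$. Then
\begin{equation}\label{EqForced}
m_2(\{f\},\alpha)=\{f(y)\}\alpha,\qquad m_2(\alpha,\{f\})=\alpha\{f(y)\}.
\end{equation}
Indeed both products are concentrated at $y$. In $A_y$ we have $d\{f\}=0$ and $\alpha=d\tilde\alpha$ for some $\tilde\alpha\in K^M_*(L)$, so the Leibniz rule computes them as $-d(\{f\}\tilde\alpha)$ and $d(\tilde\alpha\{f\})$.

From now on we work in $A_x$. Every $\beta\in K^M_*(\kappa(x))$ is the boundary of a chain on a regular curve. So (\ref{EqForced}) and the Leibniz rule give
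\begin{equation}\label{EqForced2}
m_2(\{c\},\beta)=\{c(x)\}\beta\qquad(c\in\cO_{X,x}^\times).
\end{equation}
If $u,v$ are regular parameters at $x$, they also give $m_2(\operatorname{div}u,\operatorname{div}v)=d\,m_2(\{u\},\operatorname{div}v)=[x]$.

Call a sequence of divisors $(\alpha_1,\dots,\alpha_n)$ on $\Spec\cO_{X,x}$ \emph{clean} if no two of them have a common component and $m_l(\alpha_i,\dots,\alpha_{i+l-1})=0$ whenever $l<n$. The pair $(\operatorname{div}u,\operatorname{div}v)$ is clean. It suffices to show that, given a clean sequence of length $n$ and $c\in\cO_{X,x}^\times$, there is a clean sequence of length $n+1$ whose product is $\pm\{c(x)\}\,m_n(\alpha_1,\dots,\alpha_n)$.

By weak approximation, choose $f\in L^\times$ which is a unit at the generic points of all the $\alpha_i$, has the same residue as $c$ on the components of $\alpha_1$, and has residue $1$ on those of $\alpha_2$. The divisor $\beta=d\{f\}$ has no common component with any $\alpha_i$. For $j\leqslant n$ we write the $A_\infty$-relations for the three sequences
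$$(\{f\},\alpha_2,\dots,\alpha_j),\qquad(\alpha_1,\{f\},\alpha_2,\dots,\alpha_j),\qquad(\{c\},\alpha_1,\dots,\alpha_j).$$
An inner product involving only divisors vanishes by cleanness, unless it is $m_n(\alpha_1,\dots,\alpha_n)$. An inner product involving the function and at least two divisors has codimension one and is supported at $x$, so it vanishes too. Moreover $d\{c\}=0$, and (\ref{EqForced}) gives
$$m_2(\{f\},\alpha_2)=0,\qquad m_2(\alpha_1,\{f\})=\{c\}\alpha_1=m_2(\{c\},\alpha_1).$$
The three relations thus reduce to
\begin{align*}
m_j(\beta,\alpha_2,\dots,\alpha_j)&=0,\\
m_{j+1}(\alpha_1,\beta,\alpha_2,\dots,\alpha_j)&=\pm m_j(\{c\}\alpha_1,\alpha_2,\dots,\alpha_j),\\
m_j(\{c\}\alpha_1,\alpha_2,\dots,\alpha_j)&=\pm m_2\bigl(\{c\},m_j(\alpha_1,\dots,\alpha_j)\bigr).
\end{align*}
The last expression is zero for $j<n$, and is given by (\ref{EqForced2}) for $j=n$. Hence $(\alpha_1,\beta,\alpha_2,\dots,\alpha_n)$ is clean and has the required product.
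\end{proof}

\subsection{Strict products in codimension one}

\begin{prop}\label{PropStrict}
There is a local $A_\infty$-structure for which every $m_n$ with $n\geqslant3$ takes values in $\bigoplus_{p\geqslant2}C^p$.
\end{prop}

\begin{proof}
Let $y$ have codimension one. Then $A_y=A^0\oplus A^1$, and its differential is the surjective residue map $K^M_*(L)\to K^M_*(\kappa(y))$. A uniformizer $\varpi$ gives a ring homomorphism $s_\varpi=d\circ\{-\varpi\}:A^0\to A^1$, and $s_{-\varpi}=s_\varpi+\{-1\}d$. The formula for the residue of a product can be written
$$d(ab)=da\cdot s_\varpi(b)+(-1)^{|a|}s_{-\varpi}(a)\cdot db.$$
So $A_y$ is a DG ring when $A^0$ acts on $A^1$ through $s_{-\varpi}$ on the left and $s_\varpi$ on the right, and $A^1\cdot A^1=0$. Denote this structure by $(m^y_n)$, with $m_n^y=0$ for $n\geqslant3$.

Let $n\geqslant2$, and suppose that a local structure induces $m_l^y$ on every $A_y$ for all $l<n$. We modify it so that this holds for $l=n$ too. On $B=A_y^{\otimes n}$, graded by codimension, the difference $g=m_n-m^y_n$ is closed, by the $n$-th $A_\infty$-relation. It takes values in $A^1$. Indeed, by locality a nonzero value in $A^0$ requires all arguments to lie in $A^0$. Then $n=2$, and the two products agree. So $g$ is a map $B^{n-1}\to A^1$ which vanishes on $dB^{n-2}$.

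The differential induces an isomorphism
$$B^{n-1}/dB^{n-2}\to B^n=(A^1)^{\otimes n}.$$
Its inverse sends $\alpha_1\otimes\dots\otimes\alpha_n$ to the class of $\tilde\alpha_1\otimes\alpha_2\otimes\dots\otimes\alpha_n$, where $d\tilde\alpha_i=\alpha_i$. This is well defined, because $u\otimes\alpha_2\otimes\cdots=\pm d(u\otimes\tilde\alpha_2\otimes\cdots)$ when $du=0$. It is surjective, because for $a\in A^0$
$$\alpha_1\otimes\dots\otimes a\otimes\cdots\equiv\pm\,\tilde\alpha_1\otimes\dots\otimes da\otimes\cdots\pmod{dB^{n-2}}.$$
Hence $g=g_y\circ d$ for a unique map $g_y:(A^1)^{\otimes n}\to A^1$.

Define $F:C(X)^{\otimes n}\to C(X)$ to be $g_y$ on the summand where all arguments sit at the same point $y$ of codimension one, and zero on all other summands. It has degree $n-1$ and satisfies (\ref{EqSupp}). Conjugate the $A_\infty$-structure by the automorphism of the bar coalgebra whose only nonzero components are $\one$ and $\pm F$. The new products are sums of composites of $F$ and the old ones, so they satisfy (\ref{EqSupp}). Those of arity less than $n$ are unchanged, and $m_n$ changes by $\pm\delta F$. For the appropriate sign, the new $m_n$ induces $m_n^y$ on every $A_y$. In particular the new structure is local.

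Start from any local structure and perform this step for $n=2,3,\dots$. Each product is modified finitely many times, and the limit has the required property.
\end{proof}

\subsection{The vanishing criterion}

\begin{proof}[Proof of theorem B]
Clearly (2) implies (1), and (1) implies (3) by proposition \ref{PropSymb}. Assume (3), and let $z$ have codimension at least two. Two regular parameters at $z$ cut out a point $x$ of codimension two. Specialization along the remaining parameters gives a surjection $K^M_{n-2}(\kappa(x))\to K^M_{n-2}(\kappa(z))$. Hence $K_j^M(\kappa(z))=0$ for all $j\geqslant n-2$. Take the structure of proposition \ref{PropStrict}. For $l\geqslant n$, the values of $m_l$ have codimension at least two and degree at least $l-2$. So they are zero.
\end{proof}

\subsection*{Examples}
If $\dim X\geqslant2$, some point of codimension two has residue field different from $\mathbb F_2$, so $m_3\neq0$ for every local structure. If $\dim X\leqslant1$, condition (3) is empty and $C(X)$ is a DG ring.

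For a smooth surface over a finite field, or a smooth relative curve over a ring of integers, one can take $m_n=0$ for all $n\geqslant4$. For a smooth threefold over a finite field one can take $m_n=0$ for all $n\geqslant5$, since $K_3^M$ of a global function field vanishes \cite{BT}.

A field of infinite transcendence degree over its prime field has $K^M_j\neq0$ for all $j\geqslant0$: a valuation whose value group $\Gamma$ has rational rank at least $j$ gives a nonzero map to $\bigwedge^j(\Gamma\otimes\mathbb Q)$. So over $\mathbb C$, in dimension at least two, every $m_n$ of every local structure is nonzero.

\appendix
\section{Sign conventions}

Our complexes are graded by degree and weight, and the differential has degree $-1$ and weight $0$. Only the degree contributes to signs. Thus
$$(u\otimes v)(a\otimes b)=(-1)^{|v||a|}u(a)\otimes v(b),\qquad\delta u=du-(-1)^{|u|}ud,$$
and permutations of tensor factors follow the Koszul rule. A map $u$ is \emph{closed} if $\delta u=0$. An element of $C^p(X,M,n)$ has degree $n-p$, so these signs agree with those of \cite{Iv}. An $A_\infty$-structure consists of maps $m_n$ of degree $n-2$ with
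$$\sum_{i+j+l=n}(-1)^{i+jl}\,m_{i+1+l}\circ(\one^{\otimes i}\otimes m_j\otimes\one^{\otimes l})=0,$$
where $i,l\geqslant0$ and $j\geqslant1$. An element of $\cI_X(n)$ of degree $j$ lowers the total codimension by $j$. So $m_n$ has the usual cohomological degree $2-n$ on $C^*(X,M)$.

\end{document}
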